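\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*),noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oish}{\widetilde{\cO}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\mainstatement}{The $b$-SMBG problem for $b=3$ and the $h$-SMLG
problem for $h=3$ have deterministic $\cO(m+|E|+N)$-time algorithms.}

\title{String Matching in Three-Block Graphs:\\ Six Candidates Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

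\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a directed graph whose nodes carry strings of total length
$N$, and let $P$ be a pattern of length $m$. Angrick, Bals, Gawrychowski,
Pissis, and Yonemoto~[arXiv, 2026] proved that $\Oish(m+|E|+N)$ time suffices
to decide whether $P$ occurs along a walk on three nodes. Their proof encodes
partial matches as arithmetic progressions, which have to be synchronized,
filtered, and intersected. We give a simpler proof, in two steps:
\begin{enumerate}
\item If $P$ occurs along such a walk, then it does so in one of six extremal
alignments, each determined by a single node or a single edge of the walk.
\item The candidate alignments of the whole graph can be listed and tested by
traversing two Aho--Corasick failure trees.
\end{enumerate}
The proof uses neither arithmetic progressions nor the periodicity lemma. It
also removes the logarithmic factors: the running time is $\cO(m+|E|+N)$.
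\end{abstract}

\section{Introduction}\label{sec:intro}

A pattern can be found in a text in linear time~\cite{KMP}. In pangenomics, the
text gives way to a graph with a string on every node, and the pattern may run
along any walk. How hard the search becomes depends on the number of nodes that
an occurrence may visit. This paper is about occurrences on three nodes.

\subsection{The Problem and the State of the Art}

A \emph{node-labeled graph} $G=(V,E,\lambda)$ is a directed graph in which each
node $v$ has a possibly empty string $\lambda(v)$ as its label. Let
$N\coloneqq\sum_{v\in V}|\lambda(v)|$. A walk $v_1,\dots,v_h$ with $h\ge2$ is an
\emph{occurrence} of a pattern $P=P[1\dd m]$ if
$P=\alpha\,\lambda(v_2)\cdots\lambda(v_{h-1})\,\beta$ for a suffix $\alpha$ of
$\lambda(v_1)$ and a prefix $\beta$ of $\lambda(v_h)$. The $h$-SMLG problem asks
whether there is an occurrence on $h$ nodes. In a \emph{block graph}, we have
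$V=V_1\sqcup\dots\sqcup V_b$, and each edge leads from some $V_i$ to $V_{i+1}$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\columnwidth}
\textsc{$b$-String Matching in Block Graphs ($b$-SMBG)}\\
\textbf{Input:} A pattern $P$ of length $m$ and a block graph with blocks
$V_1,\dots,V_b$.\\
\textbf{Output:} Whether some walk from $V_1$ to $V_b$ is an occurrence of $P$.
\end{minipage}}
\medskip

Amir, Lewenstein, and Lewenstein~\cite{ALL} handle walks of any length in
$\cO(m|E|+N)$ time, and Pissis~\cite{Pissis} handles $b=2$ in linear time.
Angrick et al.~\cite{ABGPY} classified the problem by the number of blocks.
Their main algorithmic theorem is the following, where $\Oish$ hides
polylogarithmic factors.

\begin{theorem}[\cite{ABGPY}]\label{thm:old}
The $b$-SMBG problem for $b=3$ and the $h$-SMLG problem for $h=3$ have
$\Oish(m+|E|+N)$-time algorithms.
\end{theorem}

For $b\ge4$, they give conditional lower bounds and an algorithm based on matrix
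multiplication. Those results are independent of Theorem~\ref{thm:old}, and we
do not revisit them.

\subsection{Our Motivation}

Fix a middle node $v$. If we knew where $\lambda(v)$ sits in $P$, then we could
look for a suitable in-neighbor and a suitable out-neighbor separately. The
trouble is that there may be $\Theta(m)$ positions to try for each $v$. The work
in the proof of Theorem~\ref{thm:old} goes into handling all of them at once, in
compressed form. We ask instead:
\begin{center}
\emph{Can each edge name a constant number of positions, so that no other
position has to be tried?}
\end{center}

\subsection{Our Result and Techniques}

The answer is yes, and it gives Theorem~\ref{thm:old} in a slightly stronger
form.

\begin{theorem}\label{thm:main}
\mainstatement
\end{theorem}

For a walk $u,v,w$, we try the first and the last occurrence of $\lambda(v)$ in
$P$. For each of $\lambda(u)$ and $\lambda(w)$, we also try its two longest
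overlaps with $P$ that leave room for $\lambda(v)$. We show that a match in any
other position can be shifted by the period of $P$ and remains a match. The
reason is elementary: a fragment that also occurs further left cannot contain
the first violation of a period.

The closest earlier statement is due to Pissis~\cite[Lemma~1]{Pissis}: if $P$
occurs strictly inside the concatenation of a prefix and a suffix of $P$, then
$P$ is periodic. Our Lemma~\ref{lem:six} is an analogue for three strings.
Looking at the first violation of a period is a standard device.
Gawrychowski~\cite{Gaw} uses it to find $P$ in a concatenation of two of its
substrings, and Ganardi and Gawrychowski~\cite{GG} do so for three, processing
$k$ triples in $\cO(k+m)$ time. They too narrow the search to a few positions,
but they compute these from the three strings together, and a three-block graph
can have $\Theta(|E|^2)$ walks on three nodes. What is new here is that no
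candidate depends on both $u$ and $w$. Organizing the computation around the
middle nodes follows~\cite{ABGPY}, and reading overlaps off a failure tree is
classical (see, e.g.,~\cite{GFB}).

\subparagraph{Computational Model.} As in~\cite{ABGPY}, we use the word RAM and
an integer alphabet. For the linear bound we make the usual assumption that the
characters are polynomially bounded in the input size, so that radix sort
renames them into $[1,m+N]$. Without this assumption, renaming takes
$\cO((m+N)\log(m+N))$ time, which is still within the bound of
Theorem~\ref{thm:old}. We assume that no isolated node has an empty label, so
$|V|=\cO(|E|+N)$.

\subparagraph{Paper Organization.} Section~\ref{sec:prelims} fixes notation and
states the one tool that we use. Section~\ref{sec:recap} outlines the earlier
proof, for comparison only. Section~\ref{sec:main} proves
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

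\subparagraph{Strings.} We write $S[i\dd j]$ for the \emph{fragment} of $S$ from
position $i$ to position $j$; it is empty if $j=i-1$. A fragment of $P$
\emph{recurs to the left} (\emph{right}) if the same string also occurs in $P$
at a smaller (larger) starting position. An integer $p\ge1$ is a \emph{period}
of $S$ if $S[t]=S[t-p]$ whenever $p<t\le|S|$, and $\per(S)$ is the smallest
period. A period of $S$ is a period of each of its fragments. A \emph{border} of
$S$ is a proper, possibly empty, prefix of $S$ that is also a suffix of $S$. By
these definitions, the longest border of a nonempty $S$ has length
$|S|-\per(S)$.

\subparagraph{Failure Trees.} The \emph{failure tree} of a collection of strings
has one \emph{state} for each distinct prefix of these strings. The root is the
empty string, and the parent of any other state is its longest proper suffix
that is a state. We count a state among its own ancestors. Thus a state $S$ is
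an ancestor of a state $S'$ exactly when $S$ is a suffix of $S'$. The tree edges
are the failure links of the Aho--Corasick automaton.

\begin{lemma}[\cite{AC,DL}]\label{lem:ac}
Given nonempty strings of total length $n$ over the alphabet $[1,n]$, their
failure tree, with a pointer from every prefix of every string to its state, can
be built deterministically in $\cO(n)$ time.
\end{lemma}

The textbook construction~\cite{AC} takes $\cO(n)$ time for a constant alphabet
and $\cO(n\log n)$ time in general, which is enough for Theorem~\ref{thm:old}.
We need~\cite{DL} only to remove this logarithm.

\section{Recap: The Earlier Proof for Three Blocks}\label{sec:recap}

Angrick et al.~\cite[Section~4]{ABGPY} store the overlaps of $P$ with each outer
label as $\cO(\log m)$ arithmetic progressions. They cut these at powers of two
and use the periodicity lemma to synchronize the differences across labels. Each
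progression is then filtered by the middle label, using longest common prefix
queries and a case distinction on where a periodic region ends. Finally, the two
sides are intersected by a sweep with a search tree on residues, and a second
use of the periodicity lemma disposes of pairs of long progressions. This costs
$\cO(\log^2m)$ time per edge. None of these steps is used below.

\section{Six Candidates Yield Linear Time for Three Blocks}\label{sec:main}

Let $G$ have blocks $V_1,V_2,V_3$. Throughout, $u$, $v$, and $w$ denote nodes of
$V_1$, $V_2$, and $V_3$, respectively, and $x\coloneqq|\lambda(v)|$. We discard
the middle nodes with $x>m$. An \emph{offset} of $v$ is an integer
$z\in[0,m-x]$; it counts the characters of $P$ placed before $\lambda(v)$. For
edges $(u,v)$ and $(v,w)$, let
\begin{align*}
L(u,v)&\coloneqq\{z\in[0,m-x] : P[1\dd z]\text{ is a suffix of }\lambda(u)\},\\
M(v)&\coloneqq\{z\in[0,m-x] : P[z+1\dd z+x]=\lambda(v)\},\\
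R(v,w)&\coloneqq\{z\in[0,m-x] : P[z+x+1\dd m]\text{ is a prefix of }\lambda(w)\}.
\end{align*}
An offset in all three sets is a \emph{match} of the walk $u,v,w$. The walk is
an occurrence of $P$ if and only if it has a match.\footnote{If $\alpha$ and
$\beta$ are required to be nonempty, remove $0$ and $m-x$ from $L(u,v)$ and
$R(v,w)$. Lemma~\ref{lem:six} keeps its proof, and the algorithm skips these two
values when it lists or tests elements of the two sets.} Reversing all strings
and edges maps $z$ to $m-x-z$ and exchanges the roles of $L$ and $R$. This is
the symmetry that we refer to below.

\subsection{How a Period Spreads Through the Pattern}

\begin{lemma}\label{lem:spread}
Suppose that a prefix of $P$ has period $p$ and shares at least $p$ positions
with a fragment $P[i\dd k]$ that recurs to the left. Then $P[1\dd k]$ has period
$p$.

Symmetrically, if a suffix of $P$ has period $p$ and shares at least $p$
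positions with a fragment $P[i\dd k]$ that recurs to the right, then $P[i\dd m]$
has period $p$.
\end{lemma}

\begin{proof}
If the first claim fails, take the smallest $t\in[p+1,k]$ with $P[t]\ne P[t-p]$.
Position $t$ lies beyond the given prefix, so $t-p\ge i$. Hence both $t-p$ and
$t$ lie in the fragment. Its copy further left contains the same two unequal
characters at distance $p$, contradicting the choice of $t$.
\end{proof}

\subsection{How Few Offsets Need to Be Tried}

\begin{definition}
The \emph{candidates} of a walk $u,v,w$ are the two largest elements of
$L(u,v)$, the smallest and the largest element of $M(v)$, and the two smallest
elements of $R(v,w)$, as far as these exist.
\end{definition}

The second largest and second smallest elements cannot both be dropped. For
$P=\texttt{ababaaba}$ and labels $\texttt{ababa}$, $\texttt{ba}$,
$\texttt{abaaba}$, the three sets are $\{0,1,3,5\}$, $\{1,3,6\}$, $\{0,3,5,6\}$,
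and the only match is $3$.

\begin{lemma}\label{lem:six}
If a match $z$ of a walk $u,v,w$ is not a candidate, then $z+\per(P)$ is also a
match of this walk. In particular, the largest match of an occurrence is a
candidate.
\end{lemma}

The idea is to cover $P$ by three overlapping fragments and to pass a period
from one end to the other.

\begin{proof}
Since $z$ is not a candidate, it has a successor $z+p$ in $L(u,v)$ and a
predecessor $z-q$ in $R(v,w)$. Consider the fragments
\[
A\coloneqq P[1\dd z+p],\qquad
X\coloneqq P[z+1\dd z+x],\qquad
B\coloneqq P[z+x-q+1\dd m].
\]
As $A$ is a suffix of $\lambda(u)$, its borders are exactly the shorter prefixes
of $P$ that are suffixes of $\lambda(u)$. The longest of these is $P[1\dd z]$,
so $\per(A)=p$. Since $z$ is not among the two largest elements of $L(u,v)$,
some prefix of $P$ longer than $A$ is also a suffix of $\lambda(u)$. That prefix
ends with $A$, so $A$ recurs to the right. Symmetrically, $\per(B)=q$ and $B$
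recurs to the left. Finally, $X$ recurs in both directions, because $z$ is
neither the smallest nor the largest element of $M(v)$.

We now apply Lemma~\ref{lem:spread} twice, starting from the end with the
smaller period.
\begin{itemize}
\item Let $p\le q$. We first claim that $P[1\dd z+x]$ has period $p$. If
$x\le p$, it is a prefix of $A$. Otherwise $A$ shares $p$ positions with $X$,
and the lemma gives the claim. Next, $P[1\dd z+x]$ shares $q\ge p$ positions
with $B$, so $P$ has period $p$.
\item Let $q<p$. Symmetrically, the period $q$ passes from $B$ to $P[z+1\dd m]$.
This suffix shares $p>q$ positions with $A$, so $P$ has period $q$.
\end{itemize}
Thus $\per(P)\le\min(p,q)$. On the other hand, $p$ and $q$ are the smallest
periods of fragments of $P$, so neither exceeds $\per(P)$. Hence $p=q=\per(P)$.

It follows that $P[z+p+1\dd m]$ is a prefix of $P[z+1\dd m]$, which is a prefix
of $\lambda(v)\lambda(w)$ because $z$ is a match. As $z+p\in L(u,v)$ is an
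offset, $P[z+p+1\dd m]$ has length at least $x$. It therefore consists of
$\lambda(v)$ and a prefix of $\lambda(w)$, and $z+p$ is a match.
\end{proof}

\subsection{From Candidates to the Theorem}

Each candidate depends on just one node or one edge. So
Algorithm~\ref{alg:main} can collect the candidates of all walks through $v$
without enumerating the walks.

\begin{algorithm}[ht]
\textbf{Input:} Pattern $P$, block graph $G$ with blocks $V_1,V_2,V_3$
\begin{enumerate}
\item Build the failure tree of $P$ and all labels, and the failure tree of
their reversals.
\item For each $v\in V_2$, form a list $K(v)$ of the smallest and largest
element of $M(v)$, the two largest elements of $L(u,v)$ for each edge $(u,v)$,
and the two smallest elements of $R(v,w)$ for each edge $(v,w)$.
\item Return \emph{True} if and only if some pair $(v,z)$ with $z\in K(v)$
passes three tests:
\begin{enumerate}[label=(\alph*)]
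\item $z\in M(v)$;
\item $z\in L(u,v)$ for some edge $(u,v)$;
\item $z\in R(v,w)$ for some edge $(v,w)$.
\end{enumerate}
\end{enumerate}
\caption{Solving $b$-SMBG for $b=3$ by testing candidates.}
\label{alg:main}
\end{algorithm}

\begin{mainagain}
\mainstatement
\end{mainagain}

\begin{proof}
If $(v,z)$ passes the tests, then $z$ is a match of the walk formed by the edges
from (b) and (c). Conversely, if $u,v,w$ is an occurrence, then its largest
match is in $K(v)$ by Lemma~\ref{lem:six}, and it passes the tests. So
Algorithm~\ref{alg:main} is correct.

We turn to the running time. There are at most $2|V_2|+2|E|$ pairs $(v,z)$, and
Step~(1) takes linear time by Lemma~\ref{lem:ac}. Write $P_i$ for the state
$P[1\dd i]$ of the first tree. For an offset $z$ of $v$,
\[
z\in L(u,v)\iff P_z\text{ is an ancestor of }\lambda(u),\qquad
z\in M(v)\iff\lambda(v)\text{ is an ancestor of }P_{z+x}.
\]
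We describe the operations on $M$ and $L$. Those on $R$ are symmetric and use
the second tree.

\emph{Step (2).} One bottom-up pass finds, for every state, the smallest and the
largest $i$ such that $P_i$ is in its subtree. Subtracting $x$ from the values
at $\lambda(v)$ gives the extremes of $M(v)$. Next, for each $u\in V_1$, walk
from $\lambda(u)$ to the root. This takes at most $|\lambda(u)|$ steps and meets
the ancestors of the form $P_z$ in decreasing order of $z$, ending with $P_0$.
So in $\cO(|\lambda(u)|+1)$ time we can tabulate, for all
$t\in[0,|\lambda(u)|]$, the largest such $z\le t$; call it $f_u[t]$. For an edge
$(u,v)$, the largest element of $L(u,v)$ is $y=f_u[\min(m-x,|\lambda(u)|)]$. The
second largest exists if $y>0$ and equals $f_u[y-1]$.

\emph{Step (3).} Test (a) is an ancestor query, answered in constant time from
preorder and postorder numbers. Test (b) asks whether the subtree of $P_z$
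contains the label of an in-neighbor of $v$. We answer it for all pairs in one
depth-first traversal, with a counter $c_v$ for each $v\in V_2$. Store each pair
$(v,z)$ at the state $P_z$ and each edge $(u,v)$ at the state $\lambda(u)$. On
entering a state, first record the current value of $c_v$ for each pair $(v,z)$
stored there, and then increment $c_v$ for each edge $(u,v)$ stored there. A
pair $(v,z)$ passes (b) if and only if $c_v$ exceeds its recorded value when the
traversal leaves the subtree of $P_z$. This takes constant time per state, pair,
and edge. The total time is $\cO(m+|E|+N)$.

For $h$-SMLG with $h=3$, we use the reduction from~\cite{ABGPY}: take three
copies of $V$ as the blocks, and join consecutive blocks by a copy of $E$. The
walks across the three blocks correspond to the three-node walks of $G$, with
the same labels, and the size at most triples.
\end{proof}

This completes the proof of the main theorem. The two extensions given
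in~\cite{ABGPY} also carry over.

\subparagraph{Reporting All Occurrences.} We can list all tuples $(u,v,w,z)$ in
which $z$ is a match of $u,v,w$, with constant extra time per tuple. Whenever an
edge $(u,v)$ increments $c_v$, append $u$ to an array kept for $v$. The two
counter values of a pair $(v,z)$ then delimit all witnesses $u$ of (b), and we
obtain the witnesses $w$ of (c) in the same way. Process one $v$ at a time,
marking the elements of $K(v)$ in a shared array indexed by $[0,m]$ and dropping
duplicates. For each passing $z\in K(v)$ and all witnesses $u,w$, report $z$.
Then report $z-\per(P)$, $z-2\per(P)$, \dots\ for as long as these are unmarked
matches of $u,v,w$. Here $\per(P)$ is computed once in $\cO(m)$ time~\cite{KMP},
and each check takes three ancestor queries. By Lemma~\ref{lem:six}, repeatedly
adding $\per(P)$ to a match leads through matches to a first marked one. Hence
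every tuple is reported exactly once.

\subparagraph{Occurrences on Fewer Nodes.} Occurrences inside one label are
found by~\cite{KMP}. For occurrences on two nodes, apply Theorem~\ref{thm:main}
with two copies of $V$ as the outer blocks and, for each edge of $G$, a middle
node with an empty label that joins the copies of its endpoints. This gives the
following.

\begin{corollary}
In $\cO(m+|E|+N)$ time, we can decide whether $P$ occurs along a walk on at most
three nodes of a node-labeled graph, and in particular whether it occurs
anywhere in a three-block graph.
\end{corollary}

\end{document}
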